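# Global dynamics of modal synchronization in two coupled bistable Van der Pol oscillators

Claude

*Autonomous unpublished manuscript*

Modal synchronization of two weakly coupled bistable Van der Pol oscillators has been analyzed under the assumption that the two modal amplitudes are equal. This paper removes the assumption. For every coupling and throughout the bistable range, it is proved that almost every solution of the full slow flow decays, tends to a normal mode, or synchronizes its modal amplitudes. The slow flow has no chaos, and beats with unequal modal amplitudes form at most one pair of saddle cycles. In a large part of the parameter plane all attractors are identified and carried over to the original equations. Some regimes that are stable under the equal-amplitude assumption turn out to be unstable without it.

## 1. Introduction

A Van der Pol oscillator with an additional quartic term in the damping coefficient can have two attractors, the rest state and a limit cycle. When such oscillators are coupled, several modes can be excited together. Multimode oscillations of this kind were studied by averaging in circuit theory [1, 2].

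For two weakly coupled oscillators, Manevitch, Kovaleva and Pilipchuk [3] found stable beats with intense energy exchange and called them non-conventional synchronization. Their analysis, continued in [4], uses an invariant surface that exists for one special relation between the parameters. Shiroky and Gendelman [5] observed that in these beats the symmetric and antisymmetric modes have equal amplitudes. Imposing this equality, they reduced the slow flow to a cylinder, computed its bifurcation diagram and found an asymmetric nonstationary regime. Stability outside the cylinder was tested by simulations at selected parameter values. Wolfovich and Gendelman [6] applied a second averaging, valid when the coupling dominates the damping, and observed four coexisting regimes numerically. These works leave open whether the modal amplitudes synchronize from general initial conditions, and whether other attractors exist.

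The present paper answers these questions for the full slow flow (Theorems 1 and 2) and transfers the answer to the unaveraged system (Theorem 3). The main observation is that, above a certain amplitude, the slow flow becomes a planar cooperative system when the modal phase is used as time. Eventual monotonicity in planar periodic systems of this type is due to de Mottoni and Schiaffino [7] and Hale and Somolinos [8], and we use their idea. Additional arguments are needed because the phase may stop or reverse.

Section 2 describes the model. Section 3 treats the slow flow for all parameters. Section 4 identifies the attractors for $\eta<1/9$. Section 5 returns to the original equations, and Section 6 contains concluding remarks. No numerical computations are used.

## 2. The model in modal coordinates

We consider the system of [5]:

$$y_j''+y_j+\varepsilon c\,(y_j-y_{3-j})+\varepsilon y_j'(1-y_j^2+\eta y_j^4)=0,\qquad j=1,2. \tag{1}$$

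Here $0<\varepsilon\ll1$ and $c>0$. We take $0<\eta<1/8$, the range in which a single averaged oscillator is bistable. Setting $y_j'+iy_j=\phi_je^{it}$, $\tau=\varepsilon t$ and averaging, one obtains the slow flow

$$\frac{d\phi_j}{d\tau}=\frac{ic}{2}(\phi_j-\phi_{3-j})-\frac{\phi_j}{2}\Big(1-\frac{|\phi_j|^2}{4}+\frac{\eta|\phi_j|^4}{8}\Big). \tag{2}$$

Let $\phi_1+\phi_2=\sqrt{z_1}e^{i\delta_1}$, $\phi_1-\phi_2=\sqrt{z_2}e^{i\delta_2}$ and $\Delta=\delta_1-\delta_2$. Then [5, Eq. (13)]

$$\begin{aligned}
\frac{dz_1}{d\tau}&=-z_1+\frac{z_1}{16}(z_1+2z_2+z_2\cos2\Delta)-\frac{\eta z_1}{128}\big[z_1^2+6z_1z_2+3z_2^2+(2z_2^2+4z_1z_2)\cos2\Delta\big],\\
\frac{d\Delta}{d\tau}&=-c-\Big[\frac{z_1+z_2}{32}-\frac{\eta(z_1+z_2)^2}{128}\Big]\sin2\Delta ,
\end{aligned}\tag{3}$$

and the equation for $z_2$ follows by exchanging the indices. Fixed points and cycles below refer to this three-dimensional flow. "Limit set" means ω-limit set.

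We introduce the total intensity $p$, the modal imbalance $x$, a shifted phase and rescaled parameters:

$$p=\frac{\eta(z_1+z_2)}4,\quad x=\frac{z_1-z_2}{z_1+z_2},\quad \theta=\frac\pi2-\Delta,\quad \mu=8\eta,\quad \nu=8\eta c .$$

A dot denotes differentiation with respect to $s=\tau/\mu$. Forming the equations for $z_1+z_2$ and $\ln(z_1/z_2)$, we find

$$\begin{aligned}
\dot p&=P(p,q)\equiv p\,[\,2p-p^2-\mu-q\,p(3p-2)\,],\\
\dot\theta&=\Omega(p,\theta)\equiv\nu-\tfrac12k\sin2\theta,\\
\dot x&=k\,x(1-x^2)\sin^2\theta,
\end{aligned}\tag{4}$$

where

$$k=2p(p-1),\qquad q=(1-x^2)\sin^2\theta=\left(\frac{|\phi_1|^2-|\phi_2|^2}{|\phi_1|^2+|\phi_2|^2}\right)^2 .$$

The equations have period $\pi$ in $\theta$, and we take $\theta$ modulo $\pi$. By the symmetry $x\to-x$ it suffices to treat $x\ge0$. For $0<x<1$ we also use

$$\lambda=\ln\frac{x}{\sqrt{1-x^2}},\qquad \dot\lambda=k\sin^2\theta. \tag{5}$$

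The invariant cylinder $\Sigma=\{x=0,\ p>0\}$ is the reduced phase space of [5]. Its cycles are of the second kind if they wind around it, and of the first kind otherwise. On a cycle of the second kind $q$ reaches $1$, so the energy exchange is complete.

The rest state $p=0$ is a sink. The in-phase and anti-phase normal modes lie at $x=\pm1$ and $p=p_\pm=1\pm\sqrt{1-\mu}$. Near them the regular coordinates are $a+ib=\sqrt{1-x^2}\,e^{i\theta}$, with

$$\dot a=-\nu b+kab^2,\qquad \dot b=\nu a-kb(1-b^2),\qquad q=b^2.$$

The eigenvalues are $-k(p_\pm)$ and the roots of $\rho^2+k(p_\pm)\rho+\nu^2=0$. Hence the two *upper modes* ($p_+>1$) are hyperbolic sinks, and the two *lower modes* ($p_-<1$) are hyperbolic sources.

## 3. Global analysis of the slow flow

### 3.1. Two regions

All solutions are bounded, since $\dot p<0$ for $p\ge2$. On the level $p=2/3$ we have

$$\dot p=\tfrac23\big(\tfrac89-\mu\big)$$

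for all $x$ and $\theta$. This level is therefore crossed in one direction only, or is invariant if $\mu=8/9$. Every trajectory eventually stays in the *lower region* $p\le2/3$ or in the *upper region* $p>2/3$.

In the lower region $k\le0$, so $x$ is nonincreasing. Suppose its limit lies in $(0,1)$. Then $k\sin^2\theta=0$ on the limit set. At a point with $p>0$ this gives $\sin\theta=0$ and $\dot\theta=\nu$, contrary to the invariance of the limit set. Thus a trajectory with $0<x<1$ that stays in the lower region has $p\to0$ or $x\to0$.

In the upper region we use the inequalities $k_p>0$ and $P_q=-p^2(3p-2)<0$.

### 3.2. Locking or drift of the phase

Consider a trajectory with $0\le x<1$ that stays in the upper region. Suppose that $\dot\theta$ is positive and then vanishes for the first time at $s_1$. At that moment $k$ and $\sin2\theta$ have a common sign $\sigma$. The functions $A=-\dot\theta$ and $B=\sigma\dot p$ satisfy

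$$\begin{aligned}
\dot A&=-k\cos2\theta\;A+\tfrac12k_p\,\sigma\sin2\theta\;B,\\
\dot B&=P_pB+p^2(3p-2)(1-x^2)\big(\sigma\sin2\theta\;A+2\sigma k\,x^2\sin^4\theta\big).
\end{aligned}$$

At $s_1$ we have $A=0$ and $\dot A\ge0$, hence $B\ge0$. While $k$ and $\sin2\theta$ keep the sign $\sigma$, this linear system has nonnegative off-diagonal coefficients and nonnegative forcing, so it preserves $A,B\ge0$. In turn, $A\ge0$ means $k\sin2\theta\ge2\nu$, which prevents either sign from changing. Therefore $\dot\theta\le0$ for all $s\ge s_1$.

It follows that $\theta$ is eventually monotone. If it is eventually nonincreasing, it is bounded, because $\sin2\theta$ cannot vanish.

Suppose that $\theta$ has a finite limit $\theta_\infty$. Then $\Omega=0$ on the limit set, so $p$ tends to the unique root $p_\infty\ge2/3$ of $k(p)\sin2\theta_\infty=2\nu$. A trajectory on $\Sigma$ thus tends to a fixed point. If $x>0$, then $\dot\lambda$ has a nonzero limit with the sign of $p_\infty-1$. The trajectory then tends either to the upper mode or to a fixed point of $\Sigma$ with $p<1$.

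In the remaining case $\dot\theta>0$ eventually and $\theta\to\infty$. We call such a trajectory *drifting*.

### 3.3. Comparison of drifting trajectories

On a drifting trajectory with $0<x<1$ we take $\theta$ as time:

$$\frac{dp}{d\theta}=K(p,\lambda,\theta)\equiv\frac P\Omega,\qquad \frac{d\lambda}{d\theta}=H(p,\theta)\equiv\frac{k\sin^2\theta}{\Omega}. \tag{6}$$

The domain is $p>2/3$, $\Omega>0$. It is convex in $(p,\lambda)$ for each $\theta$, since $\Omega$ is monotone in $p$. In this domain

$$K_\lambda=\frac{2p^2(3p-2)x^2(1-x^2)\sin^2\theta}{\Omega}\ge0,\qquad H_p=\frac{\nu k_p\sin^2\theta}{\Omega^2}\ge0. \tag{7}$$

The differences $u=p_1-p_2$ and $v=\lambda_1-\lambda_2$ of two solutions therefore obey

$$\frac{du}{d\theta}=\beta u+\gamma v,\qquad\frac{dv}{d\theta}=\alpha u, \tag{8}$$

with continuous coefficients and with $\alpha,\gamma>0$ whenever $\sin\theta\neq0$. The variational equations have the same form. From (8),

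$$\frac{d(uv)}{d\theta}=\beta uv+\alpha u^2+\gamma v^2,\qquad \frac{d(v^2)}{d\theta}=2\alpha uv .$$

Every nonzero solution of (8) thus has the following property.

**(M)** The product $uv$ has at most one zero, where it passes from negative to positive. The modulus $|v|$ strictly decreases while $uv<0$ and strictly increases while $uv>0$.

Apply (M) to a solution and its shift by $\pi$. Either they coincide, or $u$ and $v$ eventually keep their signs. Hence the limits

$$(\bar p,\bar x)(\theta)=\lim_{n\to\infty}(p,x)(\theta+n\pi) \tag{9}$$

exist for every $\theta$. By transversality, every point of the limit set with $\Omega>0$ lies on the profile (9).

Assume that the trajectory does not tend to the upper mode. Then its limit set avoids $x=1$. Otherwise it would contain the upper mode, which is a sink, or the lower mode, which belongs to the limit set of no other trajectory.

On the section $\theta=0$ we have $\Omega=\nu$, so the limit set meets this section in one point. If an orbit in the limit set crosses the section twice, it is periodic and is the whole limit set. Otherwise $\theta$ is monotone and bounded along every orbit in the limit set, and the argument of Section 3.2 applies in both time directions. We obtain a second property.

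**(L)** The limit set is a periodic orbit, or it consists of fixed points of $\Sigma$ and orbits joining them. A joining orbit with $x>0$ goes from a fixed point with $p>1$ to one with $p<1$.

### 3.4. Trajectories that do not synchronize

Call a trajectory with $0<x<1$ *exceptional* if it tends neither to rest nor to the upper mode, and $x\not\to0$. By Sections 3.1 and 3.2, it is drifting.

We claim that two exceptional trajectories cannot satisfy $u,v>0$ for all large $\theta$. Suppose that they do. The function $\lambda_1$ is bounded above, and $\lambda_2$ is bounded below along a sequence $\theta_n\to\infty$. The increasing function $v$ therefore has a limit $v_\infty\in(0,\infty)$. Since $\Omega$ is bounded above, (7) gives $\alpha\ge\text{const}\cdot\sin^2\theta$ with a positive constant. Hence $\int^\infty u\sin^2\theta\,d\theta<\infty$, and so $\bar p_1=\bar p_2$ almost everywhere.

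Take a point where $x$ is maximal on the limit set of the second trajectory. There $0<x<1$ and $\dot\lambda=0$, so $\Omega=\nu$. On a short preceding arc of its orbit we have $\Omega>0$ and $\sin\theta\neq0$. The function $\lambda$ cannot strictly decrease on this arc, so the arc contains a point with $p\ge1$. Near that point the profile $(\bar p_2,\bar\lambda_2)$ solves (6), and $K_\lambda>0$.

Choose a nearby $\theta$ at which $\bar p_1=\bar p_2$. The point $(\bar p_1,\bar\lambda_1)=(\bar p_2,\bar\lambda_2+v_\infty)$ also lies in the domain of (6). By continuous dependence, the first profile solves (6) near this $\theta$ as well. Then $\bar p_1\equiv\bar p_2$ on an interval, and

$$K(\bar p_2,\bar\lambda_2+v_\infty,\theta)=K(\bar p_2,\bar\lambda_2,\theta).$$

This contradicts $K_\lambda>0$ and proves the claim.

Let $E$ be the Borel set of exceptional points whose whole forward orbit has $p>2/3$ and $\Omega>0$. Two points of $E$ with equal $x$ and $\theta$ would give $uv>0$ at all later times, by (M). Thus each line parallel to the $p$-axis meets $E$ at most once, and $E$ has measure zero by Fubini's theorem. Every exceptional point is carried into $E$ at some integer time, so the exceptional points also have measure zero.

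Finally, consider periodic orbits with $p>0$ and $0<x<1$. They are exceptional, and by (9) they have period $\pi$ in $\theta$. For two distinct ones, (M) would make the periodic function $|v|$ eventually strictly monotone. Hence there is at most one.

By (M), the monodromy matrix of this orbit has positive entries. Its determinant is also positive. It therefore has multipliers $\rho_1>\rho_2>0$, whose Floquet solutions satisfy $uv>0$ and $uv<0$ respectively. The monotonicity of $|v|$ gives $\rho_1>1>\rho_2$.

We have proved the main result.

**Theorem 1.** *Let $c>0$ and $0<\eta<1/8$.*

1. *Almost every solution of the slow flow tends to rest, tends to one of the two upper modes, or satisfies $(z_1-z_2)/(z_1+z_2)\to0$.*
2. *For any other solution with $z_1z_2\ne0$, the limit set is a periodic orbit or consists of fixed points of $\Sigma$ and orbits joining them.*
3. *Each of the domains $z_1>z_2>0$ and $z_2>z_1>0$ contains at most one periodic orbit, and this orbit is a hyperbolic saddle.*

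Together with the Poincaré–Bendixson theorem on $\Sigma$, this shows that the only recurrent trajectories are fixed points and periodic orbits.

## 4. Regimes for η < 1/9

In this section $\mu<8/9$, unless stated otherwise. The upper region is then forward invariant. For $p\ne2/3$ we write

$$\dot p=p^2(3p-2)\,(Q(p)-q),\qquad Q=\frac{2p-p^2-\mu}{p(3p-2)}=\frac{4-3p}{9p}+\frac{8/9-\mu}{p(3p-2)}. \tag{10}$$

### 4.1. The lower region

If $0<p<p_-/2$, then $Q>1$ and the trajectory tends to rest. If $p_-<p<2/3$, then $Q<0$ and it enters the upper region. Any other trajectory stays in the layer $L=\{p_-/2\le p\le p_-\}$, where $0\le Q\le1$.

Take the measure $m$ with density $(1-x^2)(2-3p)^{-5/3}$ in the coordinates $(p,\theta,\lambda)$. The divergence of (4) with respect to $m$ is

$$D=P_p+\frac{5P}{2-3p}-k\cos2\theta-2kx^2\sin^2\theta=2p\,[\,2(1-p)-(1+p)Q\,]. \tag{11}$$

For $p\le1/3$, the bound $Q\le1$ gives $D\ge2p(1-3p)$. For $1/3\le p<2/3$, formula (10) gives $Q<(4-3p)/(9p)$, and so $D>\frac29(3p-1)(4-5p)\ge0$. Thus $D\ge d>0$ on $L$.

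Consider the points with $|\lambda|\le N$ that never leave $L$. The measure of the image of this set grows at least like $e^{ds}$. But $|\dot\lambda|\le1/2$ in $L$, so the image lies in a set of measure $O(1+s)$. The set therefore has measure zero for every $N$. Almost every trajectory tends to rest or enters the upper region.

On $\Sigma$, formula (11) says that $(2-3p)^{-5/3}$ is a Dulac function. The fixed points in $L$ are unstable, and $L$ contains no cycle of the first kind. The latter conclusion also holds for $\mu=8/9$, when $D$ vanishes only at $p=1/3$. By Section 3.2, the upper region contains no cycle of the first kind for any $\mu$. This gives the following statement.

**Proposition.** *Cycles of the first kind, which describe the asymmetric regime of [5], can exist only for $\eta>1/9$. They lie in $p<2/3$, and hence attract in the direction transverse to $\Sigma$.*

### 4.2. Fixed points and the beating cycle

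At a fixed point of $\Sigma$ we have $\sin^2\theta=Q$ and $\nu=|k|\sqrt{Q(1-Q)}$. The transverse eigenvalue is $k\sin^2\theta$, which is positive exactly when $p>1$. There are three cases.

- If $p<2/3$, then $|k|\le1/2$, so $\nu\le1/4$.
- If $2/3<p<1$, then $Q\le1$ is equivalent to $|k|\le\mu/2$. Hence $\nu\le\mu/4$, that is, $c\le1/4$.
- If $p=1+h>1$, then $\nu^2\le k^2Q\le4h^2(1-\mu-h^2)\le(1-\mu)^2$.

For $c>1/4$, all fixed points of the upper part of $\Sigma$ thus have $p>1$, and every fixed point of $\Sigma$ is unstable in the full flow. If also $\nu>1-\mu$, the forward invariant annulus $2/3\le p\le2$ of $\Sigma$ has no fixed point, so it contains a periodic orbit.

We show that the upper part of $\Sigma$ never has more than one periodic orbit. By Section 3.2, such an orbit is a $\pi$-periodic graph $p(\theta)$ with $\Omega>0$. Put $d\xi=dp/[p^2(3p-2)]$ and $R=Q-\frac12$. By (10), $R$ strictly decreases for $p>2/3$, and

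$$\frac{d\xi}{d\theta}=\frac{R(p)+\frac12\cos2\theta}{\Omega(p,\theta)}.$$

The reflected graph $\tilde p(\theta)=p(\pi/2-\theta)$ satisfies the same equation with $-R$ in place of $R$. Hence $w=\xi(p)-\xi(\tilde p)$ obeys

$$\frac{dw}{d\theta}=\beta_1w+\frac{2R(p)}{\Omega(p,\theta)},\qquad w(\pm\pi/4)=0,$$

with a continuous $\beta_1$.

On $J=(-\pi/4,\pi/4)$ we have $dp/d\theta>0$ at every zero of $R(p(\theta))$. This function therefore has at most one zero in $J$, where it passes from positive to negative. So $w\exp(-\int\beta_1)$ first increases and then decreases, and $p>\tilde p$ on $J$. Since $k/\Omega$ increases with $p$,

$$\oint k\cos2\theta\,ds=\int_J\Big[\frac{k(p)}{\Omega(p,\theta)}-\frac{k(\tilde p)}{\Omega(\tilde p,\theta)}\Big]\cos2\theta\,d\theta>0.$$

The characteristic exponent $\oint(Q_\xi-k\cos2\theta)\,ds$ is thus negative. Between two such orbits we would have $\Omega>0$, so the return map would be defined there and would have only attracting fixed points. This is impossible.

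Denote the unique orbit, when it exists, by $\Gamma$. Its transverse multiplier is $e^\Lambda$, where

$$\Lambda=\oint_\Gamma k\sin^2\theta\,ds=\int_0^\pi H(p_\Gamma(\theta),\theta)\,d\theta. \tag{12}$$

### 4.3. Selection of the attractor

From now on let $c>1/4$. Take a trajectory with $0<x<1$ in the upper region that does not tend to the upper mode. There are no fixed points with $2/3\le p<1$, so it is drifting and (L) applies.

In the second case of (L), the limit set would lie in $\Sigma$, and so $\lambda\to-\infty$. However, all invariant measures on that set are carried by its fixed points, where $k\sin^2\theta>0$. The time averages of $\dot\lambda$ would then have a positive lower limit, a contradiction. The trajectory therefore tends to $\Gamma$ or to the saddle cycle of Theorem 1, which we denote by $C_+$.

It cannot tend to $\Gamma$ if $\Lambda\ge0$. Indeed, $P_q<0$ implies that $u=p-p_\Gamma$ satisfies $du/d\theta\ge\beta_2u$. Here $\beta_2$ approaches the variational coefficient of $\Gamma$ within $\Sigma$, whose mean is negative. The negative part of $u$ thus decays exponentially. By (6) and (7), the increment of $\lambda$ over the $n$-th period is at least $\Lambda$ minus a summable error. This excludes $\lambda\to-\infty$.

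If $\Lambda<0$, the basins of $\Gamma$ and of the upper mode are open and disjoint. Both meet the connected set $\{p>2/3,\ 0<x<1\}$, so they cannot cover it. Hence $C_+$ exists.

For the converse we use a comparison. Let $p=g(\theta)>2/3$ be a smooth $\pi$-periodic curve on $\Sigma$, not itself an orbit, with

$$\Omega(g,\theta)>0,\qquad \Omega(g,\theta)\,\frac{dg}{d\theta}\ge P(g,\sin^2\theta).$$

The annulus $2/3\le p\le g(\theta)$ is forward invariant. It has no fixed point: at a fixed point $k>0$ and $\sin2\theta>0$, so $\Omega$ is negative above it. The annulus therefore contains $\Gamma$, and by (7)

$$\Lambda<\int_0^\pi H(g(\theta),\theta)\,d\theta. \tag{13}$$

If $C_+$ exists, its profile $p(\theta)$ is such a curve, and the right side of (13) is zero. Thus $C_+$ exists exactly when $\Gamma$ exists and $\Lambda<0$.

### 4.4. The stability threshold

Fix $\nu$. Since $P$ decreases with $\mu$, the cycle $\Gamma$ for one value of $\mu$ is a comparison curve for every larger $\mu<\min(8/9,4\nu)$. By (13), $\Gamma$ persists and $\Lambda$ strictly decreases as $\mu$ grows. The condition $\Lambda<0$ is open, so it holds exactly above a threshold $\mu_*(\nu)$.

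Let $\nu\to\infty$ at fixed $\mu$. The oscillation of $p$ on $\Gamma$ is $O(1/\nu)$. Integrating $dp/d\theta$ over a period shows that $p_\Gamma$ tends to the root $p_0>2/3$ of $Q=1/2$. Hence $\nu\Lambda\to\pi k(p_0)/2$. Since $Q(1)=1-\mu$, this limit has the sign of $\frac12-\mu$. Therefore $\mu_*(\nu)\to1/2$, which corresponds to $\eta=1/16$. This limiting value can also be read from the doubly averaged equations of the type used in [1, 2, 6].

We now obtain an explicit domain of stability at moderate coupling. Let $4/5\le\mu<8/9$ and $\nu\ge6/25$. Then $c>1/4$ and $\nu>1-\mu$, so $\Gamma$ exists. On $\Gamma$ we have $q=\sin^2\theta$, and $Q\le1$ because $Q=q$ at the minimum of $p$.

The identity $\oint(q-\frac12)\dot\theta\,ds=0$ allows us to write

$$\Lambda=\oint\Big[\big(k+\tfrac12\big)q-\tfrac14+\frac{k\sin4\theta}{16\nu}\Big]ds .$$

We use $|\sin4\theta|\le1$ where $p\le1$, and $|\sin4\theta|\le4|\sin\theta|\le8q+\frac12$ where $p\ge1$. By (10), $\oint f(p)(q-Q)\,ds=0$ for every continuous $f$, so $q$ can then be replaced by $Q$. This gives $\Lambda\le\oint W\,ds$, where

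$$W=\begin{cases}(\frac12-|k|)Q-\frac14+\frac{25}{96}|k|,&p\le1,\\[2pt] (\frac12+\frac{37}{12}k)Q-\frac14+\frac{25}{192}k,&p\ge1.\end{cases}$$

Both expressions increase with $Q$, and $Q$ does not exceed its value for $\mu=4/5$. For $p<1$ there are three ranges.

- If $4/5\le p<1$, then $Q\le1/2$, so $W\le-\frac{23}{96}|k|<0$.
- If $3/4\le p\le4/5$, then $Q\le3/4$ and $|k|\ge8/25$, so $W\le\frac18-\frac{47}{300}<0$.
- If $2/3<p\le3/4$, then $Q\le1$ and $|k|\ge3/8$, so $W\le\frac14-\frac{71}{256}<0$.

For $p=1+h\ge1$ we have $Q\le(\frac15-h^2)/[(1+h)(1+3h)]$, and therefore

$$\begin{aligned}(1+h)(1+3h)W&\le-\tfrac3{20}+\tfrac{79}{160}h+\tfrac{617}{480}h^2-\tfrac{139}{32}h^3-\tfrac{517}{96}h^4\\
&\le-\tfrac3{20}+\tfrac12h+\tfrac{13}{10}h^2-4h^3-5h^4\\
&\le-\tfrac3{80}+\tfrac32h^2-4h^3\le-\tfrac1{160}.\end{aligned}$$

The third line uses $\frac12h\le\frac1{10}+\frac58h^2$, $5h^4\ge\frac12h^2-\frac1{80}$ and $\frac32h^2-4h^3\le\frac1{32}$. Thus $\Lambda<0$.

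The results of this section are summarized as follows.

**Theorem 2.** *Let $0<\eta<1/9$ and $c>1/4$. All fixed points of $\Sigma$ are unstable in the full slow flow, and exactly one of two cases occurs.*

- **(A)** *$\Gamma$ exists and $\Lambda<0$. Almost every solution tends to one of four attractors: rest, the two upper modes, or $\Gamma$. There are exactly two beating cycles with unequal modal amplitudes, and both are saddles.*
- **(B)** *Almost every solution tends to rest or to one of the two upper modes. There is no beating cycle with unequal modal amplitudes.*

*Case (A) holds exactly when $\mu>\mu_*(\nu)$, for a threshold with $\mu_*(\nu)\to1/2$ as $\nu\to\infty$. In particular, it holds for $1/10\le\eta<1/9$ and $c\ge3/10$.*

## 5. Verification for the original system

Let $G_0$ be the time-one map of (2). Let $G_\varepsilon$ be the flow map of (1) over the time $2\pi\lfloor1/(2\pi\varepsilon)\rfloor$, in the variables $y_j'+iy_j$. The first-order averaging theorem [9], applied to the system together with its variational equations, gives $G_\varepsilon\to G_0$ in $C^1$ on bounded sets.

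Restoring the common phase turns a nonzero hyperbolic fixed point of (3) into a normally hyperbolic circle of (2), and a hyperbolic cycle into a normally hyperbolic torus. We use the persistence theorem [10]. It states that such a manifold has a neighborhood whose largest invariant set, for every $C^1$-close map, is a nearby manifold of the same type and stability. Forward orbits that stay in the neighborhood form its local stable manifold.

The flow of (1) commutes with $G_\varepsilon$. By local uniqueness, the continued manifolds are invariant under this flow.

Assume the hypotheses of Theorem 2, with $\Lambda\neq0$ if $\Gamma$ exists. The basins of its attractors form an open set of full measure. Any compact subset of this set is mapped into trapping neighborhoods of the attractors by some iterate of $G_0$. For small $\varepsilon$ the same is true of $G_\varepsilon$. This proves part 1 of Theorem 3 below.

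A stronger conclusion holds if $\nu>\max(1/4,\,1-\mu)$, when $\Sigma$ has no fixed points. We proceed in three steps.

*Boundedness.* Put $F(y)=y-y^3/3+\eta y^5/5$, $r_j=y_j'+\varepsilon F(y_j)$ and $\chi(y)=\int_0^y(1+\zeta^4)^{-1}d\zeta$. Define

$$V=\tfrac12\sum_j(r_j^2+y_j^2)+\tfrac{\varepsilon c}2(y_1-y_2)^2-\varepsilon\sum_jr_j\chi(y_j).$$

Along (1),

$$\frac{V'}{\varepsilon}=-\sum_jy_jF(y_j)-\varepsilon c(y_1-y_2)\big(F(y_1)-F(y_2)\big)-\sum_j\Big[r_j'\chi(y_j)+\frac{r_j(r_j-\varepsilon F(y_j))}{1+y_j^4}\Big].$$

Here $\chi$ is bounded, $dF/dy$ is bounded below, $r_j'$ is linear in $(y_1,y_2)$, and $F^2/(1+y^4)=O(1+y^6)$. For small $\varepsilon$ it follows that

$$\frac{V'}{\varepsilon}\le\text{const}-\sum_j\Big[\frac{\eta y_j^6}{10}+\frac{r_j^2}{2(1+y_j^4)}\Big].$$

Every solution therefore eventually stays in a ball independent of $\varepsilon$.

*Limit sets of the slow flow.* The annulus $L\cap\Sigma$ is backward invariant. By the Poincaré–Bendixson theorem and (11), it contains exactly one cycle $\Gamma_0$. This cycle is hyperbolic, repelling within $\Sigma$ and attracting transversally. It is the only nonempty compact invariant subset of the annulus. By Sections 3.1 and 4.3, every limit set is then one of the following hyperbolic sets: rest, the four modes, $\Gamma_0$, $\Gamma$, and in case (A) the cycle $C_+$ and its mirror image $C_-$.

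These sets are not joined by any closed chain of connecting orbits, for the following reasons.

- Sinks and sources cannot belong to such a chain.
- Orbits leaving $\Gamma_0$ tend to rest or enter the forward invariant upper region.
- If $\Lambda>0$, orbits leaving $\Gamma$ tend to the upper modes.
- The cycles $C_\pm$ are separated by $\Sigma$. An orbit homoclinic to one of them would have $\Omega>0$ throughout, by Section 3.2. Its difference $v$ from the cycle would tend to zero in both time directions, contrary to (M).

*Perturbation.* We use two standard facts [11, 12]. First, if all limit sets of a map lie in finitely many disjoint compact isolated invariant sets with no closed chain of connections, then every compact internally chain transitive set lies in one of them. Second, a Hausdorff limit of limit sets of uniformly convergent maps is internally chain transitive for the limit map.

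Consequently, for small $\varepsilon$ every limit set of $G_\varepsilon$ lies in one of the neighborhoods given by the persistence theorem. It therefore lies in one of the continued manifolds. The stable sets of the non-attracting ones have positive codimension, and hence measure zero.

**Theorem 3.** *Let $0<\eta<1/9$ and $c>1/4$, and assume $\Lambda\ne0$ if $\Gamma$ exists. For all sufficiently small $\varepsilon>0$, system (1) has a stable rest state and stable in-phase and anti-phase limit cycles. If $\Gamma$ exists, it continues to an invariant two-torus, which is attracting exactly when $\Lambda<0$.*

1. *In any bounded set, the measure of the initial conditions that tend to none of these attractors goes to zero as $\varepsilon\to0$.*
2. *If $8\eta c>\max(1/4,\,1-8\eta)$, then for each sufficiently small fixed $\varepsilon$ every solution of (1) tends to rest or to one of finitely many cycles and tori. Almost every solution tends to one of the attractors listed above.*

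## 6. Concluding remarks

The equality of modal amplitudes imposed in [5] follows from the dynamics. Apart from a set of measure zero, every slow-flow solution that neither decays nor settles on a normal mode approaches the synchronization cylinder.

Stability on the cylinder, however, does not imply stability of the oscillators. At $c=0.3$, $\eta=0.08$, where [5] reports a stable fixed point of the reduced system, every fixed point of the cylinder is unstable in the full flow. For $\eta<1/16$ and sufficiently strong coupling, the beating cycle attracts on the cylinder but repels transversally.

The principal example of [5], $c=0.3$, $\eta=0.1$, belongs to case (A). The example of [6] corresponds to $c=10$, $\eta=0.1$ and satisfies part 2 of Theorem 3. For small $\varepsilon$, the four regimes observed there attract almost all initial conditions.

The analysis also clarifies the role of $\eta=1/9$, a question raised in [5]. The invariant surface found in [3] is the level $p=2/3$, and at every other value of $\eta$ this level is a one-way barrier. It is crossed upward for $\eta<1/9$ and downward for $\eta>1/9$. Only in the latter case is asymmetric nonstationary synchronization possible.

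Three questions remain open. For $1/9<\eta<1/8$, Theorem 1 applies, but the cycles on the cylinder have not been counted. The threshold $\mu_*(\nu)$ is not known in closed form. Finally, Theorem 3 gives no explicit bound on $\varepsilon$.
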